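# Capture of a bright component by long waves in a binary superfluid: a rigorous Mel'nikov limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a small Bose-Einstein condensate that moves through a large one at nearly the speed of sound. We prove that the coupled Gross-Pitaevskii equations reduce to a Korteweg-de Vries equation with self-consistent sources, for every repulsive intercomponent coupling $\beta$. If the small component starts in the ground state of a density dip of depth $O(\varepsilon^2)$, the relative error in the energy norm is $O(\varepsilon)$ for times of order $\varepsilon^{-3}$, and this order is optimal. If it is an arbitrary wave packet, we obtain a capture law under two nonresonance conditions. Each bound state of the dip keeps its initial population and acts as a separate source, while the rest of the packet escapes. We also show that the reduced system is isospectral, and has the sech-shaped Mel'nikov soliton, only for $\beta=1$.

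## I. Introduction

Dark-bright solitons, in which a density dip of one condensate traps atoms of another, are well studied in theory [1] and in experiments [2]. Tsitoura *et al.* [3] found numerically that they form when a small component intrudes into a large immiscible one. They described these solitons by a formal multiscale expansion. This gives a Korteweg-de Vries (KdV) equation whose source solves a stationary Schrödinger equation, which they identified with the integrable Mel'nikov system [4]. Similar formal reductions appear in Ref. [5]. The expansion provides no error bound. It also assumes that the bright component is already bound, so it cannot say how much of an incoming packet is captured.

The KdV limit of a single Gross-Pitaevskii equation (GPE) was proved by Béthuel, Gravejat, Saut and Smets [6] and by Chiron and Rousset [7]; see Ref. [8] for recent developments. Multicomponent versions treat components that all have nonzero backgrounds [9]. For a localized second component, global well-posedness [10] and the existence of dark-bright traveling waves [11] are known.

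The Mel'nikov limit is both a long-wave limit and an adiabatic limit, because the two components evolve on different time scales. The closest adiabatic results concern the Landau-Pekar equations [12, 13]. They assume ground-state data, and Frank and Gang [12] also assume a single bound state and no zero-energy resonance. To our knowledge, the Mel'nikov reduction has not been justified before.

In the present work we obtain three results.

1. For ground-state data, the reduction holds with the optimal error on any bounded interval of slow time, for every dip of negative mean (Proposition 1 and Theorem 1).
2. For an arbitrary packet, the limit has one source per bound state, with a strength that is explicit in the initial data (Theorem 2).
3. The identification with the integrable system made in Ref. [3] requires $\beta=1$. In the immiscible case $\beta>1$, the eigenvalues drift according to an exact law (Proposition 2).

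Section II sets up the model, Section III contains the results and their proofs, and Section IV discusses what remains open.

## II. The model and setup

As in the analysis of Ref. [3], we consider the flat part of the large condensate, without traps:

$$
iu_t=-u_{xx}+(|u|^2+\beta|v|^2-1)u,\qquad iv_t=-v_{xx}+(\beta|u|^2+|v|^2-\mu_2)v. \tag{1}
$$

Here $\beta>0$, and the speed of sound is $\sqrt2$. Put $X=\varepsilon(x-\sqrt2\,t)$, $\tau=\sqrt2\,\varepsilon^3t$ and $\delta=\sqrt2\,\varepsilon$, and write

$$
u=\sqrt\rho\,e^{i\vartheta},\quad \rho=1+\varepsilon^2n,\quad \sqrt2\,\vartheta_x=\varepsilon^2W,\quad v=\varepsilon^2q\,e^{i[x/\sqrt2-(1/2+\beta-\mu_2)t]}.
$$

The small parameter of Ref. [3] is our $\varepsilon^2$. We separate the right- and left-moving waves by setting $n=a+\varepsilon b$ and $W=a-\varepsilon b$. With $H_V=-\partial_X^2+\beta V$, Eqs. (1) become exactly

$$
a_\tau=-\tfrac12G_X,\qquad \varepsilon^2b_\tau=2b_X+\tfrac\varepsilon2(G-2nW)_X, \tag{2}
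$$

$$
i\delta q_\tau=H_nq+\varepsilon^2|q|^2q, \tag{3}
$$

where

$$
G=nW+\frac{W^2}2+\beta|q|^2-\Big(\frac{n_X}{2\rho}\Big)_X-\frac{\varepsilon^2n_X^2}{4\rho^2}.
$$

We write $\langle f,g\rangle=\int\bar fg\,dX$, and $\|\cdot\|$ for the $L^2$ norm. Conservation of mass, momentum and energy in Eqs. (1) gives the invariants $\|q\|^2$ and

$$
\mathcal P=\int\big[a^2-\varepsilon^2b^2+\delta\,\mathrm{Im}(\bar qq_X)\big],
$$

$$
\mathcal H=\int\Big[\frac{n_X^2}{4\rho}+2b^2+\frac{nW^2}2+|q_X|^2+\beta n|q|^2+\frac{\varepsilon^2}2|q|^4\Big].
$$

Throughout, the initial values of $n,W,q$ lie in every $H^k$ and satisfy

$$
\mathcal N:=\|n\|_{H^1}+\|b\|+\|q\|_{H^1}\le M\quad\text{at }\tau=0. \tag{4}
$$

Thus the initial wave is mostly right-moving. Solutions of Eqs. (1) are global [10], and smoothness persists. No higher norm of these data enters our estimates. Constants may depend on $M$, $\beta$ and the limiting solution on $[0,T]$, but never on $\varepsilon$.

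**Lemma 1.** For small $\varepsilon$, we have $\tfrac12\le\rho\le2$ and $\mathcal N\le C(M)$ for all $\tau$.

*Proof.* We follow the idea of Ref. [7]. Suppose that $\mathcal N\le L$ on a time interval, and take $\varepsilon$ small in terms of $L$. Then $\frac12\le\rho\le2$. Since $\mathcal P=\|n\|^2+O(\varepsilon L^2)$, we get $\|n\|\le C(M)$. Moreover,

$$
\mathcal H\ge\tfrac18\|n_X\|^2+2\|b\|^2+\|q_X\|^2-C(M)\|n\|_\infty-1 .
$$

As $\|n\|_\infty^2\le\|n\|\|n_X\|$, this bounds $\mathcal N$ independently of $L$. A continuity argument concludes. ∎

Let $K(A)=\int(\frac14A_X^2+\frac12A^3)$, with gradient $K'(A)=-\frac12A_{XX}+\frac32A^2$. Lemma 1 gives

$$
G=K'(n)+\beta|q|^2-4\varepsilon nb+O_{H^{-1}}(\varepsilon^2), \tag{5}
$$

$$
\mathcal H=K(n)+2\|b\|^2+\langle q,H_nq\rangle+O(\varepsilon\|b\|+\varepsilon^2). \tag{6}
$$

## III. Analytical results

We first examine the reduced system. We then justify it for a bright component in the ground state, and finally for an arbitrary one.

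### A. The reduced system

For real $A\in L^2$, let $\lambda_1<\lambda_2<\dots$ be the negative eigenvalues of $H_A$, which are simple. Let $\phi_j$ be real normalized eigenfunctions, and let $R_j$ be the inverse of $H_A-\lambda_j$ on $\phi_j^\perp$, extended by zero. A variation $f$ of $A$ changes $\lambda_j$ by $\beta\langle\phi_j^2,f\rangle$ and $\phi_j$ by $-\beta R_j(\phi_jf)$.

Given populations $m_1,\dots,m_N\ge0$, the reduced system is

$$
2A_\tau+3AA_X-\tfrac12A_{XXX}+\beta\,\partial_X\sum_{j=1}^Nm_j\phi_j^2=0,\qquad H_A\phi_j=\lambda_j\phi_j. \tag{7}
$$

For $N=1$ these are the equations derived formally in Ref. [3]. They can be written as

$$
A_\tau=-\tfrac12\partial_X\mathcal H_0'(A),\qquad \mathcal H_0=K+\sum_jm_j\lambda_j .
$$

Translation invariance gives $\langle\phi_j^2,A_X\rangle=\langle\mathcal H_0'(A),A_X\rangle=0$. Hence $\mathcal H_0$, $\|A\|^2$ and $\int A$ are conserved.

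**Proposition 1.** Let $A_0$ be a real Schwartz function such that $H_{A_0}$ has at least $N$ negative eigenvalues. Then Eq. (7) has a unique maximal smooth, Schwartz-valued solution on $[0,T_*)$. If $T_*<\infty$, then $\lambda_N\to0$ as $\tau\to T_*$. If $N=1$ and $\int A_0<0$, then $T_*=\infty$.

*Proof.* While $\lambda_N<0$, the map $A\mapsto(\phi_j^2)_X$ is smooth from $H^k$ to $H^{k+1}$ for every $k\ge0$, and its values decay exponentially. The usual energy method for KdV [14] therefore gives local existence, uniqueness and persistence of the Schwartz class.

Conservation of $\|A\|$ and $\mathcal H_0$, together with $|\lambda_j|\le\beta\|A\|_\infty$, bounds $\|A\|_{H^1}$. For $k\ge2$, the eigenvalue equation bounds $\|(\phi_j^2)_X\|_{H^k}$ in terms of $\|A\|_{H^{k-1}}$ alone. Differentiating the higher KdV integrals along Eq. (7) then bounds each $H^k$ norm on finite intervals, by induction and Gronwall's lemma. So the solution can stop only if $\lambda_N\to0$.

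Now let $N=1$, $\phi=\phi_1$ and $\lambda_1=-\kappa^2$. The eigenvalue equation gives

$$
(\phi_X+\kappa\phi)(X)=-\beta\int_X^\infty e^{-\kappa(Y-X)}A\phi\,dY .
$$

Hence $|X(\phi_X+\kappa\phi)|\le\beta\|XA\|$ for $X>0$. The function $\sigma=X\phi^2$ vanishes at $0$ and satisfies $\sigma_X+2\kappa\sigma=\phi^2+2X\phi(\phi_X+\kappa\phi)$. In $L^2(0,\infty)$ it follows that

$$
\|\sigma_X\|\le\|\sigma_X+2\kappa\sigma\|\le\|\phi^2\|+2\beta\|XA\| .
$$

The same argument applies for $X<0$. Thus $\|X(\phi^2)_X\|\lesssim1+\|XA\|$, uniformly in $\kappa$.

Multiply Eq. (7) by $X^2A$ and use $|\int XA_X^2|\le\|XA\|\|A_{XX}\|$. This gives $\frac d{d\tau}\|XA\|^2\lesssim1+\|XA\|^2$ on finite intervals, so $\|XA\|$ stays bounded there. For a cutoff $\psi=\psi_0(X/L)$ equal to $1$ on $[-L,L]$, we obtain

$$
\langle\psi,H_A\psi\rangle\le\beta\int A_0+CL^{-1/2}.
$$

This is negative for a fixed large $L$, so $\lambda_1$ stays away from zero. ∎

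Let $f_\pm\sim e^{\pm ikX}$, as $X\to\pm\infty$, be the Jost solutions of $H_Af=k^2f$. Let $\Delta(k)=f_+f_-'-f_+'f_-$ be their Wronskian. A zero-energy resonance means that $\Delta(0)=0$.

**Proposition 2.** Along Eq. (7),

$$
\frac{d\lambda_j}{d\tau}=\frac32\,\beta(\beta-1)\int AA_X\,\phi_j^2\,dX. \tag{8}
$$

The integral is nonzero on an open dense subset of the admissible data. For $\beta=1$, all the $\lambda_j$ and $\Delta(0)$ are conserved, and $T_*=\infty$.

*Proof.* Take either $p=\phi_j^2$ with $\kappa^2=-\lambda_j$, or $p=f_+f_-$ with $k=i\kappa$, $\kappa>0$. Then $\beta p$ is the gradient of $\lambda_j$ or of $\Delta(i\kappa)$, respectively. Translation invariance gives $\int A_Xp=0$. Also,

$$
(\partial_X^3-4\beta A\partial_X-2\beta A_X)\,p=4\kappa^2p_X .
$$

The operator on the left is skew-symmetric, so $(\kappa^2+\lambda_l)\int p\,(\phi_l^2)_X=0$. If $\kappa^2=-\lambda_l$, then $p$ is proportional to $\phi_l^2$ and the integral again vanishes. The sources therefore do not contribute to $\int A_\tau p$.

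The same equation gives $\frac14\int A_{XXX}\,p=\frac32\beta\int AA_Xp$. Hence

$$
\int A_\tau p=\tfrac32(\beta-1)\int AA_Xp .
$$

This proves Eq. (8). Letting $\kappa\to0$ and using Proposition 1 gives the assertions for $\beta=1$.

The functional $J=\int AA_X\phi_j^2$ has gradient $-2\phi_j[A\phi_j'+\beta R_j(AA_X\phi_j)]$. Suppose that $J$ and its gradient both vanish. Applying $H_A-\lambda_j$ to the bracket gives $A_{XX}\phi_j'+2A_X\phi_j''=0$, and so $A_X(\phi_j')^2\equiv0$. On an interval where $A_X\ne0$, we would have $\phi_j'=0$, and hence $\phi_j=0$ by the eigenvalue equation. This is impossible. Thus $A\equiv0$, which has no eigenvalue. The zero set of $J$ therefore has empty interior. ∎

The soliton of Ref. [3] has $A=-(2\kappa^2/\beta)\,\mathrm{sech}^2\kappa\xi$ and $\phi_1\propto\mathrm{sech}\,\kappa\xi$, where $\xi$ is a traveling coordinate. Substitution into the once-integrated Eq. (7) leaves the term

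$$
6\kappa^4\beta^{-2}(1-\beta)\,\mathrm{sech}^4\kappa\xi ,
$$

which no choice of speed or of $m_1$ can cancel. The profile is thus a solution only for $\beta=1$. The defect is small at $\beta=1.1$, which is consistent with the numerical agreement reported there.

### B. Evolution of the small component in the ground state

Let $A$ solve Eq. (7) on $[0,T]$ with $N=1$ and $m_1=m>0$. Further bound states and zero-energy resonances are allowed. We drop the index $1$ and put

$$
c=\langle\phi,q\rangle,\quad r=q-c\phi,\quad z=n-A,\quad D=\|z\|_{H^1}^2+\|b\|^2+\|r\|_{H^1}^2 .
$$

**Theorem 1.** Assume (4) and $\|q(0)\|^2=m$. For small $\varepsilon$,

$$
\sup_{0\le\tau\le T}D(\tau)\le C\,\big(D(0)+\varepsilon^2\big).
$$

If $D(0)=O(\varepsilon^2)$ and $\phi$ is not constant in time, then $\sup_\tau\|r\|_{H^1}\ge C^{-1}\varepsilon$. The order is therefore optimal.

For example, take $n=W=A_0$ and $q=\sqrt m\,\phi$ initially, with $\int A_0<0$. Then, for every $T$,

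$$
\sup_x\big||u|^2-1-\varepsilon^2A\big|\le C_T\,\varepsilon^3\qquad\text{for }0\le t\le T/(\sqrt2\,\varepsilon^3).
$$

*Proof.* We combine an energy-momentum functional with a corrector of the kind used in the linear adiabatic theorem [15]. A relative energy is also used for the adiabatic GPE in Ref. [16].

Put $y=a-A=z-\varepsilon b$. For a constant $\Lambda$, define

$$
E=\mathcal H-\mathcal H_0(A)+\Lambda\big(\mathcal P-\|A\|^2\big)-\langle\Gamma,y\rangle,\qquad\Gamma=\mathcal H_0'(A)+2\Lambda A .
$$

Since $|c|^2=m-\|r\|^2$, we have

$$
|q|^2-m\phi^2=2\phi\,\mathrm{Re}(\bar cr)+|r|^2-\|r\|^2\phi^2,\qquad \|\mathrm{Im}(\bar qq_X)\|_{L^1}\lesssim\|r\|_{H^1}. \tag{9}
$$

Expanding $E$ with Eq. (6) gives

$$
\begin{aligned}
E={}&\tfrac14\|z_X\|^2+\tfrac12\!\int(3A+z)z^2+\Lambda\|z\|^2+2\|b\|^2+\langle r,(H_A-\lambda)r\rangle\\
&+\beta\langle z,|q|^2-m\phi^2\rangle+O(\varepsilon\sqrt D+\varepsilon^2).
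\end{aligned}
$$

The spectral gap gives $\langle r,(H_A-\lambda)r\rangle\gtrsim\|r\|_{H^1}^2$. The cross term is $O(\|z\|\|r\|_{H^1})$, and $z$ is uniformly bounded by Lemma 1. Fixing $\Lambda$ large, we obtain

$$
C^{-1}D-C\varepsilon^2\le E\le C(D+\varepsilon^2). \tag{10}
$$

Only $\langle\Gamma,y\rangle$ varies in time. Let $h=\frac12\Gamma_X=-A_\tau+\Lambda A_X$. Since $\mathcal H_0''(A)A_X=-2A_\tau$, we have $\mathcal H_0''(A)h=-\Gamma_\tau$. Together with $y_\tau=-\frac12(G-\mathcal H_0'(A))_X$, this yields

$$
E_\tau=\langle\mathcal H_0''(A)h,y\rangle-\langle h,G-\mathcal H_0'(A)\rangle .
$$

Put $\chi=R(\phi h)$, which is real and orthogonal to $\phi$. Then $\mathcal H_0''(A)h=K''(A)h-2\beta^2m\phi\chi$. When we insert Eqs. (5) and (9), the terms containing $K''(A)$ cancel, leaving

$$
E_\tau=-2\beta\big[\beta m\langle\phi\chi,z\rangle+\mathrm{Re}\big(\bar c\langle\phi h,r\rangle\big)\big]+O(D+\varepsilon^2). \tag{11}
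$$

The bracket is linear in the error, but it is almost a time derivative. To see this, let $e=\langle\chi,q\rangle=\langle\chi,r\rangle$. Equation (3) gives

$$
i\delta c_\tau=\lambda c+O(\|z\|+\varepsilon),
$$

$$
i\delta e_\tau=\lambda e+\langle\phi h,r\rangle+\beta\langle\chi,zq\rangle+i\delta\langle\chi_\tau,q\rangle+O(\varepsilon^2).
$$

The terms with $\lambda$ cancel in $i\delta(\bar ce)_\tau$, so

$$
i\delta(\bar ce)_\tau=\bar c\langle\phi h,r\rangle+\beta m\langle\phi\chi,z\rangle+i\delta|c|^2\langle\chi_\tau,\phi\rangle+O(D+\varepsilon^2).
$$

The third term on the right is purely imaginary. Taking real parts and comparing with Eq. (11), we find

$$
\frac d{d\tau}\big[E-2\beta\delta\,\mathrm{Im}(\bar ce)\big]=O(D+\varepsilon^2).
$$

The corrector is $O(\varepsilon\sqrt D)$. Equation (10) and Gronwall's lemma prove the upper bound.

For the lower bound, use $\delta\,\partial_\tau|q|^2=-2\partial_X\mathrm{Im}(\bar qq_X)$. By Eq. (9), every real test function $\psi$ satisfies

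$$
\big|\langle\psi,|q(\tau)|^2-|q(0)|^2\rangle\big|\lesssim\varepsilon^{-1}\sup\|r\|_{H^1}.
$$

The left side tends to $m|\langle\psi,\phi(\tau)^2-\phi(0)^2\rangle|$, which is nonzero for suitable $\psi$ and $\tau$. ∎

### C. Evolution of an arbitrary small component

Fix a real Schwartz function $A_0$ and any $q_0\in H^1$. Let $H_{A_0}$ have exactly $N\ge0$ negative eigenvalues. Let $A$ solve Eq. (7) with

$$
m_j=\big|\langle\phi_j[A_0],q_0\rangle\big|^2. \tag{12}
$$

We assume the following on $[0,T]$.

* **(H1)** $H_{A(\tau)}$ has exactly $N$ negative eigenvalues and no zero-energy resonance.
* **(H2)** $\lambda_j+\lambda_l\ne\lambda_k+\lambda_{l'}$ unless $\{j,l\}=\{k,l'\}$.

Condition (H2) is automatic for $N\le2$. Both conditions are open, so if they hold at $\tau=0$, they hold for some $T>0$. For $\beta=1$ they then hold for every $T$, by Proposition 2.

Let $P_c$ be the projection on the continuous spectrum of $H_{A(\tau)}$, and put $w=(1+X^2)^{-1}$.

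**Theorem 2.** Assume (4), (H1) and (H2), and let $d=\|n(0)-A_0\|+\|q(0)-q_0\|$. For small $\varepsilon$ and $d$,

$$
\sup_{0\le\tau\le T}\Big(\|n-A\|+\|W-A\|+\sum_j\Big||\langle\phi_j[A],q\rangle|^2-m_j\Big|\Big)+\Big(\int_0^T\|wP_cq\|^2d\tau\Big)^{1/2}\le C\big(d+\varepsilon^{1/14}\big).
$$

The unbound part of $q_0$ need not be small. The main difficulty is that the true potential is close to $A$ only in $L^2$. Such a perturbation can create weakly bound or embedded eigenvalues, so dispersive decay is unavailable. The next lemma replaces it by a bound that is quadratic in the perturbation.

Fix a small $\eta>0$, and consider real $V$ that are bounded in $H^1$ and satisfy $\|V-A(\tau)\|\le\eta$. Analytic perturbation theory and the uniform exponential decay of eigenfunctions give the following facts, uniformly in $\tau$ and $V$.

* The first $N$ eigenvalues of $H_V$ are isolated and satisfy (H2).
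* The maps $V\mapsto\phi_j\in H^2$ and $V\mapsto R_j\in\mathcal L(L^2,H^2)$ are Lipschitz in the $L^2$ norm of $V$.
* The quantities $\|\phi_j\|_{H^3}$, $\|w^{-1}\phi_j\|_{H^2}$, $\|R_j\|_{H^1\to H^3}$ and $\|wR_jw^{-1}\|_{L^2\to H^2}$ are bounded. The last bound follows by commuting the weight through the resolvent.

**Lemma 2.** Let $V=A+y$ be as above, with $A=A(\tau)$ fixed. If $r$ is orthogonal to $\phi_1[V],\dots,\phi_N[V]$, then for every $S>0$,

$$
\frac1S\int_0^S\|we^{-isH_V}r\|^2ds\le C\Big(\frac1S+\|y\|^2\Big)\|r\|^2 .
$$

*Proof.* For $\mathrm{Im}\,k\ge0$, the Jost solutions satisfy $|e^{\mp ikX}f_\pm|\le C(1+\max(\mp X,0))$. The Wronskian $\Delta(k)=-2ik+O(1)$ is continuous there. It vanishes only at the eigenvalues and possibly at $k=0$ [17], and (H1) excludes the latter.

The kernel of $(H_A-k^2)^{-1}$ is $f_+(\max(X,Y))f_-(\min(X,Y))/\Delta(k)$. Its modulus is at most $C(1+|X|)/|\Delta(k)|$. The projection $P_c$ removes the poles, so the maximum principle near each $\lambda_j$ gives

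$$
\sup_{\mathrm{Im}\,\zeta\ne0}\|wP_c(H_A-\zeta)^{-1}\|_{L^1\to L^2}\le C. \tag{13}
$$

The constant is uniform in $\tau$ by compactness.

Since $w\in L^2$, the operator $wP_c(H_A-\zeta)^{-1}w$ is uniformly bounded on $L^2$. Kato's smoothness theorem [18] states that such a bound implies

$$
\int_{\mathbb R}\|wP_c(H_A-\zeta)^{-1}r\|^2d\lambda\le C\|r\|^2,\qquad\zeta=\lambda+i/S,
$$

uniformly in $S$. Now use

$$
(H_V-\zeta)^{-1}=(H_A-\zeta)^{-1}-\beta(H_A-\zeta)^{-1}\,y\,(H_V-\zeta)^{-1}.
$$

We have $\|yf\|_{L^1}\le\|y\|\|f\|$ and $\int\|(H_V-\zeta)^{-1}r\|^2d\lambda=\pi S\|r\|^2$. With Eq. (13) and Plancherel's theorem in $s$, we obtain

$$
\int_0^\infty e^{-2s/S}\|wP_ce^{-isH_V}r\|^2ds\le C\big(1+S\|y\|^2\big)\|r\|^2 .
$$

Finally, $e^{-isH_V}r$ stays orthogonal to each $\phi_j[V]$. Hence $\|(1-P_c)e^{-isH_V}r\|\lesssim\|y\|\|r\|$. ∎

*Proof of Theorem 2.*

**Step 1: a slowly varying potential.** Let $\Pi_\kappa$ be the Fourier projection on $|\xi|\le\kappa$, and put $V=\Pi_{1/\varepsilon}\,a$. By Lemma 1, $V$ is bounded in $H^1$, and

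$$
\|n-V\|\lesssim\varepsilon,\qquad n=V+\varepsilon b+O_{H^{-1}}(\varepsilon^2).
$$

Equations (2), (3) and (5) then give

$$
V_\tau=-\tfrac12\mathcal G_X+O_{H^{-3}}(\varepsilon),\qquad\mathcal G=K'(V)+\beta|q|^2, \tag{14}
$$

$$
i\delta q_\tau=H_Vq+\varepsilon\beta bq+O_{H^{-1}}(\varepsilon^2),\qquad b_X=\tfrac12\varepsilon^2b_\tau+O_{H^{-2}}(\varepsilon). \tag{15}
$$

Moreover, $V_\tau$ is bounded in $H^{-2}$. Interpolation gives $\|V(\tau)-V(\tau')\|\lesssim|\tau-\tau'|^{1/3}$.

Set $y=V-A$, and work on the maximal subinterval of $[0,T]$ on which $\|y\|\le\eta$. From now on $\lambda_j,\phi_j,R_j$ refer to $H_V$. Put

$$
c_j=\langle\phi_j,q\rangle,\qquad I_j=|c_j|^2,\qquad Y^2=\|y\|^2+\sum_j(I_j-m_j)^2 .
$$

Initially, $Y\lesssim d+\varepsilon$.

**Step 2: the long wave.** Conservation of $\mathcal P$ shows that $\|V\|^2$ is constant up to $O(\varepsilon)$, and $\|A\|$ is constant. Equations (7) and (14) give

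$$
2\frac d{d\tau}\langle V,A\rangle=-\langle\mathcal H_0'(V)-\mathcal H_0'(A),y_X\rangle-\beta\sum_j(I_j-m_j)\langle\phi_j^2,y_X\rangle+\beta Z+O(\varepsilon),
$$

where

$$
Z=\Big\langle|q|^2-\sum_jI_j\phi_j^2,\;A_X\Big\rangle .
$$

Here we used the translation identities stated after Eq. (7), for both $A$ and $V$.

The contribution of $K$ to the first term is $\frac32\int A_Xy^2$. In the eigenfunction terms, we integrate by parts and use the Lipschitz bound on $\phi_j$. The first two terms are thus $O(Y^2)$, and

$$
\|y(\tau)\|^2\lesssim d^2+\varepsilon+\int_0^\tau Y^2+\Big|\int_0^\tau Z\Big|. \tag{16}
$$

**Step 3: the populations.** We have $\partial_\tau\phi_j=-\beta R_j(V_\tau\phi_j)$, which is bounded in $L^2$. Also, $\phi_jR_jq$ is bounded in $H^3$. Equations (14) and (15) therefore give

$$
\frac{dI_j}{d\tau}=B_j(V,q)+\sqrt2\,\beta\langle b,f_j\rangle+O(\varepsilon),
$$

where

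$$
B_j=-\beta\big\langle\mathcal G,\partial_X\mathrm{Re}(\bar c_j\phi_jR_jq)\big\rangle,\qquad f_j=\mathrm{Im}(\bar c_j\phi_jq).
$$

The term with $b$ is small after time integration, because the left-moving wave passes quickly. Indeed, $f_j$ is bounded in $L^1\cap H^1$, and $\|\partial_\tau f_j\|_{H^{-1}}\lesssim\varepsilon^{-1}$. For $\kappa\le1$, write $f_j=\Pi_\kappa f_j+F_X$, where $\Pi_\kappa F=0$. Then

$$
\|\Pi_\kappa f_j\|\lesssim\kappa^{1/2},\qquad\|F\|_{H^2}\lesssim\kappa^{-1},\qquad\|F_\tau\|\lesssim(\kappa\varepsilon)^{-1}.
$$

By Eq. (15), $\langle b,F_X\rangle=-\frac12\varepsilon^2\langle b_\tau,F\rangle+O(\varepsilon/\kappa)$. Integration by parts in time gives $\int_0^\tau\langle b,f_j\rangle=O(\kappa^{1/2}+\varepsilon/\kappa)$. Choosing $\kappa=\varepsilon^{2/3}$, we obtain

$$
|I_j(\tau)-m_j|\lesssim d+\varepsilon^{1/3}+\Big|\int_0^\tau B_j\Big|. \tag{17}
$$

**Step 4: averaging.** Divide time into windows of length $\delta S$, with $S=\varepsilon^{-1/7}$. On a window starting at $\tau_0$, write $\tau=\tau_0+\delta s$ and $V_0=V(\tau_0)$. There $\|V-V_0\|\lesssim\varepsilon^{2/7}$. Let

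$$
\tilde q(s)=e^{-isH_{V_0}}q(\tau_0)=p(s)+\tilde r(s),\qquad p=\sum_kc_ke^{-i\lambda_ks}\phi_k ,
$$

with all spectral data taken at $\tau_0$. The function $\tilde q$ is bounded in $H^1$. Duhamel's formula for Eq. (3) gives

$$
\|q-\tilde q\|\lesssim S(\varepsilon^{2/7}+\varepsilon)\lesssim\varepsilon^{1/7}.
$$

On $H^1$-bounded sets, $Z$ and $B_j$ are Lipschitz in the $L^2$ norms of $V$ and $q$. For $B_j$, this holds because $\mathcal G$ is bounded in $H^{-1}$ and Lipschitz into $H^{-2}$, while $\partial_X(\phi_jR_jq)$ is bounded in $H^2$ and Lipschitz into $H^1$. We may therefore replace $(A,V,q)$ by $(A(\tau_0),V_0,\tilde q)$, with an error $O(\varepsilon^{1/7})$.

The frozen $Z$ consists of three kinds of terms.

* Products of distinct bound states oscillate, and average to $O(1/S)$.
* The terms $\bar c_je^{i\lambda_js}\langle\phi_jA_X,\tilde r\rangle$ also average to $O(1/S)$, because $H_{V_0}-\lambda_j$ has a bounded inverse on $\phi_j^\perp$.
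* The term $\langle A_X,|\tilde r|^2\rangle$ is $O(\|w\tilde r\|^2)$, and Lemma 2 applies to it.

Hence the window average of $Z$ is $O(\varepsilon^{1/7}+\|y(\tau_0)\|^2)$.

For $B_j$, the weighted bounds listed before Lemma 2 give

$$
|B_j(V_0,\tilde q)-B_j(V_0,p)|\lesssim\|\phi_jR_j\tilde r\|_{H^2}+\big\|w(|\tilde q|^2-|p|^2)\big\|\lesssim\|w\tilde r\| .
$$

By Lemma 2 and the Cauchy-Schwarz inequality, this difference has average $O(S^{-1/2}+\|y(\tau_0)\|)$.

It remains to average $B_j(V_0,p)$, which is a finite trigonometric sum. The terms containing $K'(V_0)$ have the nonzero frequencies $\pm(\lambda_j-\lambda_k)$, with $k\ne j$. The other terms have frequencies $\pm(\lambda_j-\lambda_k+\lambda_l-\lambda_{l'})$, with $k\neq j$, and coefficients proportional to

$$
\frac{\langle\phi_l\phi_{l'},\partial_X(\phi_j\phi_k)\rangle}{\lambda_k-\lambda_j}.
$$

By (H2), these frequencies stay away from zero unless $l=k$ and $l'=j$. In that case the coefficient vanishes, being the integral of a derivative. So $B_j(V_0,p)$ averages to $O(1/S)$. Altogether, the window average of $B_j$ is $O(\varepsilon^{1/14}+\|y(\tau_0)\|)$.

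**Step 5: closing the estimate.** We now sum over the windows. Within each one, $y$ varies by $O(\varepsilon^{2/7})$. An incomplete last window contributes $O(\delta S)$, since $Z$ and $B_j$ are bounded. Thus

$$
\Big|\int_0^\tau Z\Big|\lesssim\varepsilon^{1/7}+\int_0^\tau\|y\|^2,\qquad\Big|\int_0^\tau B_j\Big|\lesssim\varepsilon^{1/14}+\int_0^\tau\|y\| .
$$

Inserting these bounds in Eqs. (16) and (17) gives

$$
Y(\tau)^2\lesssim d^2+\varepsilon^{1/7}+\int_0^\tau Y^2 .
$$

Gronwall's lemma yields $Y\lesssim d+\varepsilon^{1/14}$. For small $d$ and $\varepsilon$ this is less than $\eta$, so the estimate holds on all of $[0,T]$.

Finally, $n$ and $W$ differ from $V$ by $O(\varepsilon)$ in $L^2$, and $\|\phi_j[V]-\phi_j[A]\|\lesssim\|y\|$. This gives the first three bounds of the theorem. On each window, $\|P_cq-\tilde r\|\lesssim\varepsilon^{1/7}+\|y(\tau_0)\|$. Summing Lemma 2 over the windows gives the last bound. ∎

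The capture law can be made explicit. Take

$$
A_0=-\frac3{4\beta}\,\mathrm{sech}^2X .
$$

This dip has the single bound state $\phi_1=(\pi^{-1}\mathrm{sech}\,X)^{1/2}$ and no zero-energy resonance. Let $q_0$ be any multiple of $e^{ikX}\phi_1$, which is a packet with laboratory velocity $\upsilon=\sqrt2+2\varepsilon k$. Since $\int e^{ikX}\mathrm{sech}\,X\,dX=\pi\,\mathrm{sech}(\pi k/2)$, Eq. (12) gives the captured fraction

$$
\frac{m_1}{\|q_0\|^2}=\mathrm{sech}^2\frac{\pi(\upsilon-\sqrt2)}{4\varepsilon}. \tag{18}
$$

This holds in the limit $\varepsilon\to0$ at fixed $k$, on any interval where (H1) persists.

In this example, capture is efficient only in a velocity window of width $O(\varepsilon)$ around the speed of sound. A much slower or faster packet leaves the dip, which then evolves almost as a scalar KdV wave. This resembles the intermediate velocity window seen in Ref. [3], although the simulations there involve entry through a trap edge, which we do not treat.

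## IV. Conclusions

We have proved that a KdV equation with self-consistent sources governs a shallow, right-moving wave carrying a small second component. For ground-state data, the error has the optimal order $\varepsilon$. For a general packet, the sources are fixed by the initial spectral projections (12). The limit is the integrable Mel'nikov system at $\beta=1$. For other couplings its Schrödinger eigenvalues generically drift, according to Eq. (8). This rules out the Mel'nikov Lax pair, but we do not claim to exclude every other integrable structure.

We do not expect the exponent $1/14$ to be sharp. Theorem 2 also stops when a level reaches the continuum or when (H2) fails, and it would be interesting to describe the redistribution of atoms at such times. Entry through the trap edge and the breakdown of superfluidity caused by a dragged trap lie outside the present analysis.
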